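# A SHORT PROOF OF ASYMPTOTIC ROBUSTNESS FOR CORRELATED SAMPLES WITH LATENT VARIABLES

Claude

*Autonomous unpublished manuscript*

Papadopoulos and Amemiya showed that normal-theory standard errors for the structural parameters of a linear latent variable model, and the chi-square test of fit, remain valid for correlated samples with fixed or nonnormal factors. They also gave corrections for the factor means and covariances. A short, self-contained proof of their whole theorem is given here under second moments, with fourth moments only for the one formula that contains them. Conditioning on the factors makes the samples independent. One scalar variance calculation and a least squares argument then give a single limit law, from which every part of the theorem is read off. The proof does not differentiate the likelihood and does not cite any limit theorem for latent variable models, normal or otherwise.

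*AMS 2000 subject classifications.* Primary 62F35, 62E20; secondary 62H25.

*Key words and phrases.* Structural equation modeling, asymptotic robustness, fixed factors, panel data, goodness of fit.

**1. Introduction.** Structural equation models for several samples are commonly fitted as if the observations were normal and the samples independent. Panel data seldom have either property, since the measurements may be skewed and the same individuals return on several occasions. Theorem 1 of Papadopoulos and Amemiya [8] identifies the parts of the usual analysis that survive. The purpose of this paper is to prove that theorem more simply.

The $j$th observation in the $i$th sample is the $p^{(i)}\times1$ vector

$$
\nu_j^{(i)}=\beta^{(i)}+B_\zeta^{(i)}\zeta_j^{(i)}+\sum_{\ell=0}^{L^{(i)}}B_\ell^{(i)}\varepsilon_{\ell j}^{(i)},
\qquad i=1,\ldots,I,\quad j=1,\ldots,n^{(i)}. \tag{1}
$$

We call the $\zeta_j^{(i)}$ factors and the $\varepsilon_{\ell j}^{(i)}$ errors.

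ASSUMPTION 1.

(i) One of two cases holds.

*Case* F: For each $i$, the factors form a fixed sequence whose sample mean $\bar\zeta^{(i)}$ and sample covariance matrix $S_\zeta^{(i)}$ converge to $\mu_\zeta^{(i)}$ and $\Sigma_\zeta^{(i)}$.

*Case* R: For each $i$, the factors are independent and identically distributed (i.i.d.) over $j$, with mean $\mu_\zeta^{(i)}$ and covariance matrix $\Sigma_\zeta^{(i)}$. Dependence between samples is arbitrary.

(ii) The errors are mutually independent over $i,\ell,j$, and independent of the collection of all factors. For each $i$ and $\ell$, they are identically distributed over $j$, with mean $0$ and covariance matrix $\Sigma_\ell^{(i)}$. Those with $\ell=0$ are normal.

(iii) The intercepts, the coefficient matrices and the $\Sigma_0^{(i)}$ are functions of a parameter $\tau$.

(iv) No restriction is placed on $\mu_\zeta^{(i)}$, $\Sigma_\zeta^{(i)}$ or $\Sigma_\ell^{(i)}$, $\ell\ge1$.

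EXAMPLE 1. Three indicators of one factor are recorded on $I$ occasions, and an individual's factor values are correlated over time. The first indicator has intercept $0$, loading $1$ and a normal error with the same variance on all occasions. That variance and the other intercepts and loadings make up $\tau$. The two remaining errors may be nonnormal, and their variances are free on each occasion.

For one sample, Anderson and Amemiya [3], Amemiya and Anderson [1] and Anderson [2] obtained robustness under second moments. The device of centering the estimator at the latent sample moments comes from [3], and is used both in [8] and here. Shapiro [12], Browne and Shapiro [4] and Satorra and Bentler [11] worked with the covariance matrix of the sample moments. They used the fact that a change in this matrix along the Jacobian columns of the free parameters does not affect inference on the other parameters. Lemma 1 below is an identity of this kind. Satorra [9, 10] treated independent samples, allowing fixed latent components.

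The only proof known to us for correlated samples is that of [8]. It expands the gradient and Hessian of the fitting function and expresses the result through a vector of all the latent cross-moments. The limit law of that vector is taken from Theorem 5.1 of [2], with a further argument for the covariances between samples. The chi-square limit is then imported from normal theory.

The present proof dispenses with these steps. It works with one linear functional of the observed moments at a time. The normal-theory variance of the functional is a sum over latent blocks and pairs of blocks, and centering deletes some of the terms. This observation, together with the Pythagorean theorem, gives all the standard errors and the test at once. The supporting techniques are classical. Besides conditioning, we use the argument for weighted sums of i.i.d. variables associated with Hájek and Šidák [6], and we compare values of the criterion in the manner of Chernoff [5] and Pakes and Pollard [7]. Both arguments are written out below.

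Section 2 defines the estimator, and Section 3 states and proves the theorem. Section 4 matches the statement with the one printed in [8], which needs a few corrections.

**2. Parameterization and estimator.** The block index $k$ runs over $\zeta,0,1,\ldots,L^{(i)}$, in that order, while $\ell$ runs over the error blocks only. The parameter $\theta$, of dimension $d_\theta$, consists of $\tau$, the $\mu_\zeta^{(i)}$ and the distinct entries of the $\Sigma_k^{(i)}$, $k\ne0$. Its true value (limiting value in Case F) is $\theta_0$. The model moments are

$$
\mu_\nu^{(i)}(\theta)=\beta^{(i)}+B_\zeta^{(i)}\mu_\zeta^{(i)},\qquad
\Sigma_\nu^{(i)}(\theta)=\sum_kB_k^{(i)}\Sigma_k^{(i)}B_k^{(i)\prime}. \tag{2}
$$

Let $\gamma(\theta)$ list these $I$ pairs, and let $c$ list the sample pairs $(\bar\nu^{(i)},S_\nu^{(i)})$. All sample covariances have divisor $n^{(i)}-1$. Both lists belong to a linear space of dimension

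$$
d=\sum_i\,[\,p^{(i)}+p^{(i)}(p^{(i)}+1)/2\,].
$$

The estimator $\hat\theta$ is a measurable minimizer over the parameter space of

$$
Q(\theta)=\sum_in^{(i)}\Big\{\operatorname{tr}(\Sigma_\nu^{-1}S_\nu)-\log\det(\Sigma_\nu^{-1}S_\nu)-p+(\bar\nu-\mu_\nu)'\Sigma_\nu^{-1}(\bar\nu-\mu_\nu)\Big\}^{(i)}. \tag{3}
$$

A superscript on a brace applies to everything inside it. We set $Q(\theta)=\infty$ unless every $\Sigma_\nu^{(i)}(\theta)$ is positive definite.

**3. Theoretical results.** The benchmark is the following special case of Case R.

ASSUMPTION 1B. Assumption 1 holds, and all factors and errors are normal and mutually independent.

Three regularity conditions are needed. Put $n=\sum_in^{(i)}$.

ASSUMPTION 2. As $n\to\infty$, $n^{(i)}/n\to r^{(i)}>0$ for each $i$.

ASSUMPTION 3. If $\gamma(\theta)\to\gamma(\theta_0)$, then $\theta\to\theta_0$.

ASSUMPTION 4. The point $\theta_0$ is interior, and each $\Sigma_\nu^{(i)}(\theta_0)$ is positive definite. The functions in Assumption 1(iii) are continuously differentiable, and $J=\partial\gamma(\theta_0)/\partial\theta'$ has rank $d_\theta$.

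For a component $\alpha$ of $\theta$, let $V_{\rm G}^{(\alpha)}$ and $V_{\rm NI}^{(\alpha)}$ be the covariance matrices of the limit law of $\sqrt n(\hat\alpha-\alpha)$ under Assumptions 1 and 1B, respectively, at the same $\theta_0$. In Case F, as in [8], the factor moments being estimated are $\bar\zeta^{(i)}$ and $S_\zeta^{(i)}$, and the estimators are centered there. Write $W(\Sigma)=\operatorname{Var}[\operatorname{vec}(gg')]$ for $g\sim N(0,\Sigma)$.

THEOREM 1 (Papadopoulos and Amemiya [8]). *Under model* (1) *and Assumptions* 1–4, *the estimators in* (i)–(iii) *have centered normal limit laws, and the following hold. The index $i$ is suppressed in* (ii) *and* (iii).

(i) $V_{\rm G}^{(\tau)}=V_{\rm NI}^{(\tau)}$.

(ii) *In Case* F, $V_{\rm G}^{(\mu_\zeta)}=V_{\rm NI}^{(\mu_\zeta)}-r^{-1}\Sigma_\zeta$. *In Case* R, $V_{\rm G}^{(\mu_\zeta)}=V_{\rm NI}^{(\mu_\zeta)}$.

(iii) *In Case* F,

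$$
V_{\rm G}^{(\operatorname{vec}\Sigma_\zeta)}=V_{\rm NI}^{(\operatorname{vec}\Sigma_\zeta)}-r^{-1}W(\Sigma_\zeta).
$$

*In Case* R, *if the factor has finite fourth moments,*

$$
V_{\rm G}^{(\operatorname{vec}\Sigma_\zeta)}=V_{\rm NI}^{(\operatorname{vec}\Sigma_\zeta)}+r^{-1}\operatorname{Var}\{\operatorname{vec}[(\zeta-\mu_\zeta)(\zeta-\mu_\zeta)']\}-r^{-1}W(\Sigma_\zeta).
$$

(iv) $Q(\hat\theta)\xrightarrow{d}\chi_q^2$, *where* $q=d-d_\theta$.

PROOF OF THEOREM 1. Premultiplying (1) by a constant nonsingular matrix in each sample does not change $Q$. We may therefore suppose that

$$
\Sigma_\nu^{(i)}(\theta_0)=\sum_kB_k^{(i)}\Sigma_k^{(i)}B_k^{(i)\prime}=\mathbf I. \tag{4}
$$

Here and below, the $B_k^{(i)}$ and $\Sigma_k^{(i)}$ are evaluated at $\theta_0$. For a list $h=(a^{(i)},A^{(i)})_{i\le I}$ of vectors and symmetric matrices, define

$$
|h|^2=\sum_ir^{(i)}\{a'a+\tfrac12\operatorname{tr}A^2\}^{(i)}. \tag{5}
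$$

We use orthonormal coordinates for this Euclidean norm, so that $h$, $c$ and $\gamma$ are ordinary $d$-vectors and $J$ is a $d\times d_\theta$ matrix.

Obtain $\bar\theta_n$ from $\theta_0$ by replacing each unrestricted moment in Assumption 1(iv) by the corresponding latent sample moment. The law of large numbers gives $\bar\theta_n\xrightarrow{p}\theta_0$. Put

$$
z_n=\sqrt n\,[c-\gamma(\bar\theta_n)].
$$

Finally, let $C=\operatorname{Var}(G)$, where $G$ is the random $d_\theta$-vector with components

$$
0\ \text{ for }\tau,\qquad
\{r^{-1/2}g\}^{(i)}\ \text{ for }\mu_\zeta^{(i)},\qquad
\{r^{-1/2}(g_kg_k'-\Sigma_k)\}^{(i)}\ \text{ for }\Sigma_k^{(i)},\ k\ne0,
$$

and the vectors $g^{(i)}\sim N(0,\Sigma_\zeta^{(i)})$ and $g_k^{(i)}\sim N(0,\Sigma_k^{(i)})$ are all independent. Thus $C$ describes the fluctuation that $\bar\theta_n$ would have for normal independent data.

Two lemmas settle Case F, and Case R will follow by conditioning.

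LEMMA 1. *In Case* F, $z_n\xrightarrow{d}N(0,\mathbf I-JCJ')$.

PROOF. Fix $h=(a^{(i)},A^{(i)})_{i\le I}$. Then $h'z_n=\sum_ir^{(i)}(n/n^{(i)})^{1/2}\,T^{(i)}$, where

$$
T=\sqrt N\,\big\{a'[\bar\nu-\mu_\nu(\bar\theta_n)]+\tfrac12\operatorname{tr}A[S_\nu-\Sigma_\nu(\bar\theta_n)]\big\}
$$

and $N=n^{(i)}$. The $T^{(i)}$ are independent, so we consider one sample at a time.

Write $x_{\zeta j}=\zeta_j-\bar\zeta$ and $x_{\ell j}=\varepsilon_{\ell j}$, and let $S_{km}$ be the sample covariance matrix between blocks $k$ and $m$. The choice of $\bar\theta_n$ gives

$$
\bar\nu-\mu_\nu(\bar\theta_n)=\sum_\ell B_\ell\bar\varepsilon_\ell,\qquad
S_\nu-\Sigma_\nu(\bar\theta_n)=\sum_{k\ne m}B_kS_{km}B_m'+B_0(S_{00}-\Sigma_0)B_0'.
$$

Since $\bar x_k=O_p(N^{-1/2})$, we have $S_{km}=N^{-1}\sum_jx_{kj}x_{mj}'+O_p(N^{-1})$. With $b_k=B_k'a$ and $H_{km}=B_k'AB_m$, it follows that $T=N^{-1/2}\sum_jY_j+o_p(1)$, where

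$$
Y_j=\sum_\ell b_\ell'x_{\ell j}+\sum_{k<m}x_{kj}'H_{km}x_{mj}+\tfrac12\big(x_{0j}'H_{00}x_{0j}-\operatorname{tr}H_{00}\Sigma_0\big). \tag{6}
$$

Every term is centered and square integrable, because the blocks are independent and only the normal block is squared.

To compute $N^{-1}\sum_jEY_j^2$, draw $j$ uniformly from $\{1,\ldots,N\}$. Then $x_{\zeta j}$ becomes one more centered block, independent of the others, with covariance matrix tending to $\Sigma_\zeta$. A product of two different terms of (6) is either linear in some block or odd in the normal block, so it has mean zero. Adding the variances of the terms gives

$$
\frac1N\sum_jEY_j^2\to v=\sum_\ell b_\ell'\Sigma_\ell b_\ell+\sum_{k<m}\operatorname{tr}(H_{km}\Sigma_mH_{mk}\Sigma_k)+\tfrac12\operatorname{tr}[(H_{00}\Sigma_0)^2].
$$

On the other hand, (4) shows that

$$
a'a+\tfrac12\operatorname{tr}A^2=\sum_kb_k'\Sigma_kb_k+\tfrac12\sum_{k,m}\operatorname{tr}(H_{km}\Sigma_mH_{mk}\Sigma_k).
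$$

The terms of this sum that are missing from $v$ add up to

$$
\delta=b_\zeta'\Sigma_\zeta b_\zeta+\tfrac12\sum_{k\ne0}\operatorname{tr}[(H_{kk}\Sigma_k)^2].
$$

For fixed $\tau$, the moments (2) are affine in the other parameters. Hence

$$
h'JG=\sum_i\sqrt{r^{(i)}}\,\Big\{b_\zeta'g+\tfrac12\sum_{k\ne0}(g_k'H_{kk}g_k-\operatorname{tr}H_{kk}\Sigma_k)\Big\}^{(i)},
$$

whose variance is $\sum_ir^{(i)}\delta^{(i)}$. Therefore

$$
\sum_ir^{(i)}v^{(i)}=|h|^2-h'JCJ'h. \tag{7}
$$

It remains to show that $T\xrightarrow{d}N(0,v)$. Let $U_j$ consist of all the errors $\varepsilon_{\ell j}$ together with the sum of the terms of (6) that do not involve $\zeta$. The $U_j$ are i.i.d., centered and square integrable, and $Y_j=t_j'U_j$, where $t_j$ is a fixed affine function of $\zeta_j-\bar\zeta$. Convergence of $N^{-1}\sum_{j\le N}|\zeta_j|^2$ forces $|\zeta_j|^2/j\to0$. Thus $\sum_j|t_j|^2=O(N)$ and $\max_j|t_j|^2=o(N)$. The characteristic function of $U_1$ satisfies $\varphi(t)=\exp\{-\frac12E(t'U_1)^2+o(|t|^2)\}$ as $t\to0$, so for real $s$

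$$
\prod_j\varphi(st_j/\sqrt N)=\exp\Big\{-\frac{s^2}{2N}\sum_jEY_j^2+o(1)\Big\}\to e^{-s^2v/2}.
$$

Consequently $h'z_n$ is asymptotically normal with mean zero and variance (7). The Cramér–Wold device completes the proof. □

LEMMA 2. *Let $J^+=(J'J)^{-1}J'$. If $z_n=O_p(1)$, then*

$$
\sqrt n(\hat\theta-\bar\theta_n)=J^+z_n+o_p(1),\qquad Q(\hat\theta)=|(\mathbf I-JJ^+)z_n|^2+o_p(1).
$$

PROOF. Note that $c\xrightarrow{p}\gamma(\theta_0)$. In terms of the eigenvalues $\lambda_s$ of $\Sigma_\nu^{-1}S_\nu$, each brace in (3) is the following sum of nonnegative terms:

$$
\sum_s(\lambda_s-1-\log\lambda_s)+(\bar\nu-\mu_\nu)'\Sigma_\nu^{-1}(\bar\nu-\mu_\nu). \tag{8}
$$

Evaluate it at any random sequence $\tilde\theta\xrightarrow{p}\theta_0$. Then $\Sigma_\nu$ and $S_\nu$ tend to $\mathbf I$. Also, $\lambda-1-\log\lambda\sim\frac12(\lambda-1)^2$ as $\lambda\to1$, and $\sum_s(\lambda_s-1)^2$ is the sum of the squared entries of $\Sigma_\nu^{-1/2}(S_\nu-\Sigma_\nu)\Sigma_\nu^{-1/2}$. By (5),

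$$
Q(\tilde\theta)=(1+o_p(1))\,n\,|c-\gamma(\tilde\theta)|^2.
$$

With $u=\sqrt n(\tilde\theta-\bar\theta_n)$, continuous differentiability of $\gamma$ turns this into

$$
Q(\tilde\theta)^{1/2}=|z_n-Ju|+o_p(1)(1+|u|). \tag{9}
$$

Taking $u=0$ gives $Q(\hat\theta)\le Q(\bar\theta_n)=O_p(1)$. Every term of (8) therefore tends to zero in probability at $\hat\theta$. So all $\lambda_s\to1$, whence $\Sigma_\nu(\hat\theta)\to\mathbf I$ and then $\mu_\nu(\hat\theta)-\bar\nu\to0$. By Assumption 3, $\hat\theta\xrightarrow{p}\theta_0$, and (9) applies to $\hat u=\sqrt n(\hat\theta-\bar\theta_n)$. Since $|J\hat u|\ge\kappa|\hat u|$ for some constant $\kappa>0$, it yields $\hat u=O_p(1)$.

Now compare $\hat u$ with the least squares solution $u^*=J^+z_n$. The Pythagorean theorem, (9) and the minimality of $\hat\theta$ give

$$
|z_n-Ju^*|^2+|J(\hat u-u^*)|^2=|z_n-J\hat u|^2\le|z_n-Ju^*|^2+o_p(1).
$$

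Hence $\hat u-u^*=o_p(1)$, and (9) gives the expansion of $Q(\hat\theta)$. □

We can now finish the proof of Theorem 1. We have $J^+J=\mathbf I$, and $\mathbf I-JJ^+$ is an orthogonal projection of rank $q$ that annihilates $J$. In Case F, the lemmas therefore give

$$
X_n=\sqrt n(\hat\theta-\bar\theta_n)\xrightarrow{d}N\big(0,\,(J'J)^{-1}-C\big),\qquad Q(\hat\theta)\xrightarrow{d}\chi_q^2. \tag{10}
$$

In Case R, condition on all the factors. This leaves the law of the errors unchanged. By the strong law of large numbers, almost every realization falls under Case F with the same $\theta_0$. So (10) holds conditionally, with limits that do not depend on the realization, and hence also unconditionally. This proves (iv). Moreover, if $D_n$ is a function of the factors and $D_n\xrightarrow{d}D$, then bounded convergence in

$$
Ee^{\mathrm i(s'X_n+t'D_n)}=E\big[e^{\mathrm it'D_n}\,E(e^{\mathrm is'X_n}\mid\text{factors})\big]
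$$

shows that $X_n$ and $D_n$ converge jointly to independent limits.

Let $\alpha$ be $\tau$, $\mu_\zeta^{(i)}$ or $\operatorname{vec}\Sigma_\zeta^{(i)}$, and mark the corresponding subvectors and diagonal blocks by $(\alpha)$. Write $\sqrt n(\hat\alpha-\alpha)=X_n^{(\alpha)}+D_n$. Here $D_n=0$ in Case F, and also for $\alpha=\tau$. Otherwise $D_n$ is $\sqrt n(\bar\zeta-\mu_\zeta)$ or $\sqrt n\operatorname{vec}(S_\zeta-\Sigma_\zeta)$. By the ordinary central limit theorem, its limit $D$ is centered normal, with respective covariance matrices

$$
r^{-1}\Sigma_\zeta\qquad\text{and}\qquad r^{-1}\operatorname{Var}\{\operatorname{vec}[(\zeta-\mu_\zeta)(\zeta-\mu_\zeta)']\}.
$$

In every case, then, the limit of $\sqrt n(\hat\alpha-\alpha)$ is centered normal, and

$$
V_{\rm G}^{(\alpha)}=[(J'J)^{-1}]^{(\alpha)}-C^{(\alpha)}+\operatorname{Var}(D). \tag{11}
$$

For the three choices of $\alpha$, the block $C^{(\alpha)}$ is $0$, $r^{-1}\Sigma_\zeta$ and $r^{-1}W(\Sigma_\zeta)$. Under Assumption 1B the last two terms of (11) cancel, so the first term is $V_{\rm NI}^{(\alpha)}$. Thus (11) is precisely (i)–(iii). □

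The correlation between samples never had to be computed. Indeed, (10) uses only that the factors are independent of the errors and that their first two sample moments converge almost surely to constants. Parts (i) and (iv) therefore also hold for stationary ergodic factors with finite second moments, and for factors that are fixed in some samples and random in others. One continuous derivative suffices, where [8] assumes two.

**4. Relation to the original statement.** The formulas of Theorem 1 differ from those printed in [8] in four respects.

(a) The letters A and B for the random and fixed cases are interchanged between Assumption 1 and Theorem 1 of [8]. We use R and F.

(b) We use the scale $\sqrt n$ throughout. Formulas (5) and (6) of [8] are our part (ii) multiplied by $r^{(i)}$. Formulas (7) and (8) there correspond to our part (iii) divided by $n$, with $n^{(i)}$ for $nr^{(i)}$.

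(c) In [8], $W(\Sigma)$ is written as $2\Sigma\otimes\Sigma$. The two define the same quadratic form on vectorized symmetric matrices, and hence give the same standard errors.

(d) The factor in formula (8) of [8] must be centered at its mean. Otherwise the correction would not vanish for a normal factor with nonzero mean.

Our assumptions also spell out conditions that are used in [8] without being displayed. These are i.i.d. sampling within a population, a common growth rate of the sample sizes, an interior $\theta_0$, nonsingular $\Sigma_\nu^{(i)}(\theta_0)$ and full column rank of $J$. The last of these is needed for the inverse in formula (11) of [8], and is described there as the content of Assumption 4. The displayed assumption, however, mentions only the columns belonging to $\tau$. The next example shows that the theorem is false under that literal reading.

EXAMPLE 2. Take one sample with no block $\varepsilon_0$, and let

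$$
\nu_j=\big(\zeta_j,\ \tau^3+(1+\tau)\varepsilon_{1j}\big)',\qquad|\tau|<1.
$$

Suppose that $\tau=0$ and that the latent variables are independent standard normal. Assumption 3 holds, and $\partial\gamma/\partial\tau\ne0$ at $\theta_0$. This column, however, is proportional to the column for the variance of $\varepsilon_{1j}$. With probability tending to one, $\hat\tau$ is the cube root of the second coordinate of $\bar\nu$. It converges at rate $n^{-1/6}$, so not even $V_{\rm NI}^{(\tau)}$ exists.
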